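\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Persistence of nonhyperbolic chaotic scattering under weak dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arbitrarily weak dissipation is believed to make the decay in nonhyperbolic chaotic scattering exponential, and to lower the dimension of the scattering singularities below one. We prove that both statements fail for the map in which they were proposed. In an open parameter region bordering the conservative line, the dimension is generically equal to one, and the survival probability generically obeys no prescribed decay law. Its parameter average decays no faster than $n^{-2}$. We also prove that the asymptotic decay rate vanishes with the dissipation at every rational value of the conservative parameter with an elliptic orbit, including the value used in the original simulations.
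\end{abstract}
\maketitle

Two quantities characterize the long-lived trajectories of a chaotic scatterer: the probability that a particle has not yet left at time $n$, and the dimension of the set of initial conditions at which the time delay diverges. If the chaotic saddle is hyperbolic, the probability decays exponentially and the dimension is less than one. If Kolmogorov-Arnold-Moser (KAM) islands are present, the observed decay is algebraic, and Lau, Finn and Ott argued that the dimension equals one \cite{LFO}.

Whether these signatures survive friction was asked by Motter and Lai \cite{ML}. From a Cantor-set argument and simulations, they concluded that any amount of dissipation makes the scattering hyperbolic, with exponential decay and dimension below one. Later work developed this picture numerically and with models \cite{Seoane}. Scale-dependent effective dimensions \cite{RMG} and finite-time decay regimes in damped flows \cite{BDA} have also been described. On the mathematical side, homoclinic tangencies are known to persist and to create thick horseshoes, both with dissipation \cite{Newhouse,PT} and without it \cite{Duarte00,Duarte08}. Invariant sets of full dimension are known for generic diffeomorphisms with tangencies \cite{DN} and in conservative families \cite{Gorodetski}. To our knowledge, these results have not led to a theorem on the decay law or on the scattering singularities at weak dissipation.

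Here we prove two such theorems for the model of Ref.~\cite{ML}. The first shows that the exponential law and the drop in dimension both fail, at every sufficiently small level of dissipation. The second applies to all but countably many conservative parameters with an elliptic orbit. It shows that, even if the decay is exponential, its asymptotic rate does not jump to a positive value when dissipation is switched on.

The reasons can be seen in the Cantor-set construction. Dissipation removes the orbits that stick to an island, but it does not remove the folds of the invariant manifolds elsewhere. Near a fold, a high iterate of the map resembles a quadratic map of the line. Suitable tuning turns this quadratic map into an intermittent channel, or into a repeller that discards an arbitrarily small fraction at each step. Since folds persist, the tuning can be repeated on ever finer scales. The second theorem has another origin. The orbits bordering the captured region cannot lie inside a persistent hyperbolic structure, which would cut them off from the attractor. Their Lyapunov exponents must therefore vanish with the dissipation.

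The model is
\begin{equation}\label{map}
f\begin{pmatrix}x\\y\end{pmatrix}
=\begin{pmatrix}\lambda[x-s^2/4-\nu s]\\ \lambda^{-1}[y+s^2/4]\end{pmatrix},
\qquad s=x+y .
\end{equation}
Its Jacobian is $b=1-\nu$, and we assume $\nu\ge0$ and $\lambda b>1$. Let $K^+$ and $K^-$ be the sets of points with bounded forward and bounded backward orbits, and let $K=K^+\cap K^-$. Points outside $K^+$ are said to \emph{escape}. The scattering region is a fixed open disk containing $K$ for the parameters considered.

Particles start on the line $\ell=\{y=-2\}$, as in Ref.~\cite{ML}. Let $R(n)$ be the length of the set of points of $\ell$ that escape, but are in the scattering region at some time $\ge n$. Counting captured particles until they settle would only increase $R$. The asymptotic decay rate is
\[
\kappa=\liminf_{n\to\infty}\,[-n^{-1}\log R(n)],
\]
the supremum of the $\alpha$ for which a bound $R(n)\le Ce^{-\alpha n}$ holds. A \emph{singularity} is a point of $\ell\cap K^+$ that is a limit of escaping points of $\ell$. Let $D$ be the Hausdorff dimension of the set of singularities. It is a lower bound for the box-counting dimension. A set is \emph{residual} if it contains a countable intersection of open dense sets.

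\medskip\noindent\textbf{Theorem 1.} \emph{There are open intervals $I$, arbitrarily close to $\lambda=1$, on which the conservative map has a KAM island, and numbers $\nu_0(I)>0$, with the following property. Let $\epsilon_n>0$ be any sequence tending to zero. For every $\nu\in(0,\nu_0)$:}

\emph{(a) for a residual set of $\lambda\in I$,}
\[
D=1\quad\text{and}\quad\limsup_{n\to\infty}R(n)/\epsilon_n=\infty ;
\]

\emph{(b) for a dense set of $\lambda\in I$, there is $c>0$ such that $R(n)\ge c/n$ for all $n\ge1$;}

\emph{(c) for every open interval $I'\subset I$, there is $c>0$ such that $\int_{I'}R(n)\,d\lambda\ge c/n^2$ for all $n\ge1$.}

\emph{Moreover, for a residual set of $\lambda\in I$, the conclusions of (a) hold for a residual set of $\nu\in(0,\nu_0)$.}

\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that $\lambda+\lambda^{-1}$ is not an algebraic integer, and that the conservative map has an elliptic periodic orbit. Then $\kappa\to0$ as $\nu\to0^+$.}

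\medskip
The arithmetic condition excludes only countably many $\lambda$, and it holds for every rational $\lambda>1$. An elliptic fixed point exists for $1<\lambda<3+2\sqrt2$. Theorem 2 thus covers the value $\lambda=4$ of Ref.~\cite{ML}.

We first collect some facts about the map. The variable $u=(\lambda-\lambda^{-1})s/4$ satisfies
\begin{equation}\label{henon}
u_{n+1}+bu_{n-1}=Tu_n-u_n^2,\qquad T=\lambda b+\lambda^{-1},
\end{equation}
so $f$ is linearly conjugate to a H\'enon map. The origin $O$ is a saddle with multipliers $\sigma=\lambda b$ and $\rho=\lambda^{-1}$. The only other fixed point has trace $2+2b-T$.

The following properties of H\'enon maps are standard \cite{FM}. The set $K$ is compact, and is bounded locally uniformly in the parameters. Escape, forward or backward, is superexponentially fast and is an open condition on the point and the parameters. A bounded subset of $K^+$ has uniformly bounded forward iterates, and likewise for $K^-$ in backward time. We use three consequences:

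(F1) $R(n)$ is lower semicontinuous in $(\lambda,\nu)$.

(F2) A bounded open set whose boundary lies in $K^+$ is contained in $K^+$. The same holds for $K^-$.

(F3) For $\nu>0$, $K^-$ has empty interior, because $f^{-1}$ expands area.

We say that a curve \emph{crosses} another if it passes from one side to the other, possibly tangentially. Crossings survive small perturbations. If a curve crosses the stable manifold $W^s$ of a saddle, its images contain arcs that run from end to end of any thin tube around a given compact arc of $W^u$. This is the topological form of the inclination lemma. In particular, the curve meets every invariant open set that meets $W^u$.

\medskip\noindent\textbf{Lemma 1.} \emph{One branch of $W^u(O)$ escapes. One branch of $W^s(O)$ escapes backward and crosses $\ell$. For $\nu>0$, the basin of every periodic sink is unbounded and meets $\ell$.}

\emph{Proof.} Near $O$, one unstable branch has $u_n<u_{n-1}<0$. Equation (\ref{henon}) then gives $u_{n+1}<(T-b)u_n$. Since $T-b-1=(\sigma-1)(1-\rho)>0$, this branch escapes.

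Next, $y_n=\lambda y_{n+1}-s_n^2/4\le\lambda y_{n+1}$. A point with $y<0$ therefore has $y\to-\infty$ in backward time, and $K\subset\{y\ge0\}$. The stable direction at $O$ is not horizontal, so one stable branch runs from $O$ to $y=-\infty$ and crosses $\ell$.

Finally, a component of the basin containing a point of the sink is invariant under an iterate of $f$. By (F3), it contains a point that escapes backward. If this point had $y_{-n}\ge0$ for all $n$, we would get $s_{-n}^2\le4\lambda^ny_0$, contradicting superexponential escape. Hence the component reaches from $y\ge0$ to $y=-\infty$. \hfill$\square$

\medskip
The proof of Theorem 1 starts from Duarte's construction for the area-preserving H\'enon family \cite{Duarte08,Duarte00}. At values of $\lambda$ arbitrarily close to $1$, the saddle $O$ belongs to a horseshoe and has a quadratic homoclinic tangency that unfolds with nonzero speed in $\lambda$. Near it, the invariant foliations of the horseshoe touch quadratically along a curve. The stable and unstable leaves trace Cantor sets $C^s$ and $C^u$ on this curve, whose left and right thicknesses satisfy
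\begin{equation}\label{thick}
\tau_L(C^s)\tau_R(C^u)>1,\qquad\tau_R(C^s)\tau_L(C^u)>1 .
\end{equation}
At suitable nearby $\lambda$ the two sets are linked: neither lies in the closure of a complementary interval of the other. By the left-right gap lemma \cite{Moreira}, they intersect.

Hyperbolicity, quadratic contact, nonzero relative speed, linking and (\ref{thick}) are open conditions on smooth families, whether or not area is preserved \cite{PT,Duarte00}. They therefore hold on a rectangle $I\times[0,\nu_0)$. The leaves belonging to $W^s(O)$ and $W^u(O)$ are dense in $C^s$ and $C^u$. Near any point of $C^s\cap C^u$, an arbitrarily small change of $\lambda$ brings two such leaves into contact. Thus:

(N) \emph{For every $\nu\in(0,\nu_0)$, $O$ has transverse homoclinic points for all $\lambda\in I$. For a dense set of $\lambda\in I$, it also has a quadratic homoclinic tangency unfolding with nonzero speed.}

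For $\nu=0$ and $\lambda$ near $1$, the second fixed point is elliptic, with nonzero twist and no strong resonance \cite{DMS}. It is therefore surrounded by KAM curves.

We now rescale the map near a tangency. The rescaling and its thick horseshoes are classical \cite{Newhouse,PT}. We must check that the rescaled orbits, including the marginal ones, can be reached from $\ell$ and can be left for infinity. Call a saddle or saddle-node $p$ \emph{exposed} if an iterate of $\ell$ crosses its strong stable manifold and an unstable branch of $p$ crosses $W^s(O)$. By Lemma 1, that branch then contains escaping points.

\medskip\noindent\textbf{Lemma 2.} \emph{Fix $\nu\in(0,\nu_0)$ and $\epsilon>0$. Each of the following occurs for a dense set of $\lambda\in I$:}

\emph{(i) there is an exposed nondegenerate saddle-node, unfolding with nonzero speed in $\lambda$;}

\emph{(ii) there is a horseshoe of unstable dimension greater than $1-\epsilon$ that contains an exposed saddle.}

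\emph{Proof.} Take a tangency parameter $\lambda_0$ from (N). Each resonance between $\sigma$ and $\rho$ holds for at most one $\lambda$. We may thus assume that $f$ is linearized near $O$, with as many derivatives as needed, for $\lambda$ near $\lambda_0$:
\[
f(\xi,\eta)=(\rho\xi,\sigma\eta),\qquad|\xi|,|\eta|\le2\rho^{-2}.
\]
After scaling the axes, an iterate along the tangency orbit has the form
\[
f^N(\xi,1+t)=\bigl(1+\phi(\xi,t),\ \gamma+\psi(\xi,t)\bigr).
\]
Here $\phi(0,t)=at+O(t^2)$ and $\psi(0,t)=d\,t^2+O(t^3)$, with $ad\ne0$, and $\gamma(\lambda)$ has a simple zero at $\lambda_0$. By Lemma 1, all homoclinic points lie on the branches of the positive half-axes.

Let $\Pi_j$ be the strip
\[
\rho^2\le\xi\le\rho^{-2},\qquad\eta=\sigma^{-j}(1+t),\qquad|t|\le t_0 .
\]
We take $t_0$ small and then $j$ large. Put $F=f^{j+N}$ and
\begin{gather*}
X=d\sigma^j(\xi-1)/a,\qquad Y=d\sigma^jt,\\
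M=d\sigma^{2j}[\gamma-\sigma^{-j}+\psi(\rho^j,0)] .
\end{gather*}
Since $\sigma\rho=b$, Taylor's formula gives, on all of $\Pi_j$,
\begin{equation}\label{return}
\begin{aligned}
X'&=Y[1+O(t)]+O(b^j),\\
Y'&=M+Y^2[1+O(t)]+O(b^j)(|X|+|Y|).
\end{aligned}
\end{equation}
The range $|M|\le3$ corresponds to an interval of $\lambda$ that converges to $\lambda_0$. On compact sets of $(X,Y,M)$, $F$ converges in $C^3$ to $(X,Y)\mapsto(Y,M+Y^2)$ \cite{PT,MV}.

Consider the fixed point $X=Y=(1+\sqrt{1-4M})/2$ of the limit map. At $M=1/4$ it is a nondegenerate saddle-node. Hence $F$ has such a point $p$ at a nearby value of $M$.

For $M<-2$, the fixed point belongs to an expanding Cantor set of $Y\mapsto M+Y^2$. The dimension of this set tends to one as $M\to-2$. Indeed, at $M=-2$ the substitution $Y=2\cos\theta$ gives the tent map, whose invariant Cantor sets avoiding the turning point and the endpoints have dimensions arbitrarily near one, and these sets persist. Fix $M$ slightly below $-2$. For large $j$, $F$ has a horseshoe of unstable dimension greater than $1-\epsilon$ \cite{PT,MM}. It contains the continuation $p$ of the fixed point.

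It remains to show that $p$ is exposed in both cases. Let $H=\sup|Y|$ along a complete $F$-orbit contained in $\Pi_j$. By (\ref{return}), $|X|\le1.1H+1$ on this orbit, and
\[
H\ge0.9H^2-3-0.1(2.1H+1).
\]
Thus $H<3$, and every such orbit lies in the square $|X|,|Y|<5$. In the limit map, the strong stable manifold of the fixed point is a line $Y=\mathrm{const}$, and the right unstable branch goes to infinity. For large $j$, the corresponding branches of $p$ therefore leave this square. Being invariant, they cannot be contained in $\Pi_j$.

Let $z$ be the first point of the unstable branch on $\partial\Pi_j$. Its preimage precedes it, so $z\in F(\Pi_j)$, where $\xi=1+O(t_0)$. Hence $z$ lies on a side $|t|=t_0$. The image of the arc from $p$ to $z$ stays near $\xi=1$. It runs from a height close to $\sigma^{-j}$ to a height close to $d\,t_0^2$. If $d<0$, it crosses $W^s(O)$ at $\eta=0$. If $d>0$, it crosses one of the leaves of $W^s(O)$ that accumulate on $\eta=0$ from above. Such leaves exist because $O$ has a transverse homoclinic point.

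Now let $z$ be the first point of a strong stable branch on $\partial\Pi_j$. Then $F(z)\in\Pi_j$. The sides $|t|=t_0$ are mapped outside $\Pi_j$, so $z$ lies on a side $\xi=\rho^{\pm2}$. The branch thus runs from $\xi\approx1$ to $\xi=\rho^{\pm2}$ at height $O(\sigma^{-j})$. But $W^u(O)$ crosses the $\xi$ axis transversally in both $(\rho^2,1)$ and $(1,\rho^{-2})$. For large $j$, the branch therefore crosses $W^u(O)$. By Lemma 1 and the inclination lemma, it crosses an iterate of $\ell$. \hfill$\square$

\medskip
We obtain the decay laws from case (i), by the mechanism of intermittency \cite{PM}. Near the saddle-node, straighten the center manifold and the strong stable foliation \cite{SSTC}. In a small box with coordinates $(v,w)$, $F$ contracts $w$ toward zero and acts on $v$ by
\[
g(v)=v+\delta+v^2[1+O(|v|+|\delta|)].
\]
Here $\delta$ is a smooth local coordinate on the $\lambda$ axis.

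Since $p$ is exposed, two things hold for all small $\delta\ge0$. First, a fixed rectangle $J\times[-w_0,w_0]$ escapes, where $J$ is an interval inside a fundamental domain $\Delta\subset\{v>0\}$ of $g$. Second, a fixed iterate of $\ell$ contains an arc in the box whose $v$ projection covers a small interval $[-r,r]$. This projection is a Lipschitz function of the initial condition.

For large $k$, every point of the box with $v\in g^{-k}(J)$ stays in the box for $k$ steps of $F$ and later escapes. The intervals $g^{-k}(\Delta)$ have disjoint interiors and $\log g'$ is Lipschitz, so $g^k$ has uniformly bounded distortion on them. Hence $g^{-k}(J)$ occupies a fixed fraction of $g^{-k}(\Delta)$. For large $n$ it follows that
\begin{equation}\label{sum}
R(n)\ge c_1\sum|g^{-k}(\Delta)|,
\end{equation}
where the sum is over $k\ge n$ with $g^{-k}(\Delta)\subset[-r,r]$.

For $\delta=0$, these intervals fill $(0,v_n]$ with $v_n\sim1/n$. This proves (b). For $\delta>0$, crossing $[-\sqrt\delta,\sqrt\delta]$ takes at least a constant times $\delta^{-1/2}$ steps, since each step is at most $3\delta$. If $0<\delta<c_2n^{-2}$, the sum (\ref{sum}) therefore includes every $g^{-k}(\Delta)$ contained in $[-r,-r/2]$. Thus, for all large $n$,
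\begin{equation}\label{plateau}
R(n)\ge c_3>0\qquad\text{for}\quad0<\delta<c_2n^{-2},
\end{equation}
with $c_2$ and $c_3$ independent of $n$. Integrating over $\delta$ proves (c).

The dimension comes from case (ii). By the inclination lemma, an iterate of $\ell$ contains an arc that traverses a Markov rectangle of the horseshoe, say from left to right. On each stable leaf of the horseshoe in this rectangle, mark the last point of the arc. The marked points lie in $K^+$. Projection along the leaves is Lipschitz \cite{PT}, and it maps them onto a Cantor set of dimension greater than $1-\epsilon$. The marked set therefore has dimension greater than $1-\epsilon$.

Since $W^u(p)$ contains an escaping point, curves of escaping points accumulate on every compact arc of $W^s(p)$. The leaves of $W^s(p)$ are dense among the stable leaves. All but countably many leaves are thus approached from the right by escaping curves that span the rectangle. The arc meets these curves arbitrarily soon after the marked point. Hence all but countably many marked points correspond to singularities, and $D>1-\epsilon$. The horseshoe, its dimension bound and the crossings persist, so this inequality holds on a neighborhood in the $(\lambda,\nu)$ plane.

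These singularities lie on the boundary between scattered and captured orbits, which is the set measured in Ref.~\cite{ML}. Indeed, a homoclinic loop of $O$ encloses another fixed point \cite{Hirsch}, which is a sink when $\nu_0$ is small. Its basin is connected and unbounded, so it meets the loop, necessarily on $W^u(O)$. The preceding paragraph then applies with this basin in place of the escaping set.

To finish the proof, let $U_k$ be the set of parameters in $I\times(0,\nu_0)$ at which $R(n)>k\epsilon_n$ for some $n\ge k$. It is open by (F1). It is dense on every line $\nu=\mathrm{const}$ by Lemma 2 and (\ref{plateau}). Let $V_k$ be the interior of the set where $D>1-1/k$. We have just shown that it too is dense on every such line. The set $\bigcap_k(U_k\cap V_k)$ gives (a). It is also residual in the rectangle, so the Kuratowski-Ulam theorem gives the last assertion. Theorem 1 is proved.

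We turn to Theorem 2, whose proof does not use tangencies. For an invariant probability measure $\mu$ on $K$, let
\[
\chi(\mu)=\inf_{k\ge1}\frac1k\int\log\|Df^k\|\,d\mu
\]
be its mean top Lyapunov exponent. It is upper semicontinuous in $(f,\mu)$. For small $\nu>0$, the elliptic orbit continues to a sink $E_\nu$. Let $Z_\nu$ be the union of the connected components of $K$ that meet $E_\nu$.

\medskip\noindent\textbf{Lemma 3.} \emph{The set $Z_\nu\cap\partial K^+$ carries an invariant probability measure with $\chi\ge\kappa$.}

\emph{Proof.} We adapt Birkhoff's device of following an arc until it first leaves a neighborhood. By Lemma 1, $\ell$ contains escaping points and a point $\zeta_0$ in the basin of $E_\nu$. Moving from $\zeta_0$ toward an escaping point, take the maximal segment $[\zeta_0,\zeta_+]\subset K^+$. Every Hausdorff limit of its iterates is a connected subset of $K$ that meets $E_\nu$. These iterates therefore approach $Z_\nu$.

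As a finite union of components of a compact set, $Z_\nu$ has arbitrarily small open neighborhoods $V$ with $\partial V\cap K=\emptyset$. Choose one with closure in the scattering region, and choose $m$ so that $f^j[\zeta_0,\zeta_+]\subset V$ for all $j\ge m$. For large $n$, let $\zeta_n$ be the first point beyond $\zeta_+$ such that $f^j(\zeta_n)\in\partial V$ for some $j\in[m,n]$.

We have $\zeta_n\ne\zeta_+$. Also $\zeta_n\to\zeta_+$, because escaping points accumulate on $\zeta_+$ from that side. Hence $\zeta_n\ne\zeta_{n-1}$ for infinitely many $n$, and for these $n$ we have $f^n(\zeta_n)\in\partial V$. Pass to a subsequence along which $f^n(\zeta_n)\to z$. The backward orbit of $z$ stays in $\overline V$, while $z\notin K$. Thus $z$ escapes, and so does a ball of some radius $2r$ around it.

The curve $f^n[\zeta_+,\zeta_n]$ starts in $K^+$ and ends near $z$. It therefore has an arc of length at least $r$ in this ball. The preimage of that arc on $\ell$ has length at most $R(n)$, so it contains a point at which
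\[
\|Df^n\|\ge r/R(n).
\]
This point escapes, and its orbit lies in $\overline V$ from time $m$ to time $n$. Take a weak limit of the empirical measures of these orbit segments. It is invariant, and it is supported in $\overline V$ and in the closure of the escaping set. By submultiplicativity of the norm, it has $\chi\ge\kappa$. Now shrink $V$ to $Z_\nu$ and take another weak limit. \hfill$\square$

\medskip
Write $f_0$ for the conservative map, with $\lambda$ as in Theorem 2.

\medskip\noindent\textbf{Lemma 4.} \emph{For a periodic saddle $P$ of $f_0$, either all four branches are unbounded, or each unstable branch crosses each stable branch.}

\emph{Proof.} We first show that no multiplier of $f_0$ is a root of unity. The idea is that of a non-Archimedean horseshoe \cite{ADP}. Since $T=\lambda+\lambda^{-1}$ is not an algebraic integer, there is a non-Archimedean absolute value on $\mathbb C$ with $|T|_*>1$. A periodic orbit of period $q$ satisfies
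\[
u_n(T-u_n)=u_{n+1}+u_{n-1}.
\]
Applying this where $|u_n|_*$ is largest shows that all $|u_n|_*\le|T|_*$. For each $n$, one of the two factors on the left then has absolute value $|T|_*$, and the other has absolute value at most $1$. Hence $|T-2u_n|_*=|T|_*$.

The trace of $Df_0^q$ is $\prod_n(T-2u_n)$ plus an integer combination of shorter products. Its absolute value is therefore $|T|_*^q>1$, so it is not a sum of roots of unity. Every periodic point is thus a saddle or is irrationally elliptic.

We next use a theorem of Oliveira and Contreras, which extends work of Mather \cite{OC}. It concerns an area- and orientation-preserving homeomorphism of a closed orientable surface. Suppose that every fixed point in the closure of an invariant branch is a saddle, or is elliptic with nonzero rotation angle. Then the branch is a saddle connection, or it accumulates on both adjacent branches through the adjacent sectors.

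This applies to a bounded branch of $P$. Indeed, $f_0$ agrees on a large disk with an area-preserving diffeomorphism of the sphere, and we may pass to an iterate that fixes the branches. Ushiki's theorem excludes saddle connections for maps that extend to holomorphic automorphisms of $\mathbb C^2$ \cite{Ushiki}. So if one branch is bounded, all four are bounded, and each accumulates on $P$ through both of its adjacent sectors.

The crossings now follow from Oliveira's parity argument \cite{Oliveira}. Choose continuous coordinates in which the iterate is $(\xi,\eta)\mapsto(\xi/2,2\eta)$, and two given branches $L^s$ and $L^u$ start along the positive half-axes. Both branches meet the set
\[
S=\{0<\xi,\eta\le1,\ \xi\eta\le1/5\}.
\]
Order $L^u$ starting from $P$, and choose $z^u\in L^u\cap S$ less than one iterate beyond the infimum of $L^u\cap S$. A point of $S$ with $\xi\le1/2$ has its preimage in $S$. Hence the arc of $L^u$ from $P$ to $z^u$ meets $S$ only where $\xi>1/2$. In the same way, there is an arc of $L^s$ from $P$ to a point $z^s\in S$ that meets $S$ only where $\eta>1/2$.

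Close each arc by the straight segment from its endpoint to $P$. Away from $P$, each segment misses the other closed curve. At $P$ the two closed curves cross. Closed curves in the plane cross an even number of times, so $L^u$ crosses $L^s$. \hfill$\square$

\medskip\noindent\textbf{Lemma 5.} \emph{Let $\mu$ be an ergodic measure of $f_0$ with $\chi(\mu)>0$. Then $\mu$-almost every point $p$ has a neighborhood that is disjoint from $Z_\nu\cap\partial K^+$ for all small $\nu>0$.}

\emph{Proof.} Take a small coordinate box centered at $p$, with the local invariant manifolds of $p$ as axes, that avoids the elliptic orbit. A \emph{frame} consists of four arcs that traverse the box. Two are horizontal, one on each side of the stable axis. Two are vertical, one on each side of the unstable axis. A frame separates a neighborhood $W$ of $p$ from the exterior of the box, and all nearby frames separate the same $W$. If one of them is disjoint from $K$, then $Z_\nu\cap W=\emptyset$, since each component of $Z_\nu$ meets $E_\nu$.

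Suppose first that $p$ is a periodic saddle with four unbounded branches. Each unstable branch contains an escaping point, and each stable branch contains a point that escapes backward. The inclination lemma gives a frame whose horizontal arcs escape forward and whose vertical arcs escape backward. These properties persist for small $\nu$, which settles this case.

In every other case, there is a frame with horizontal arcs in $W^s(P)$ and vertical arcs in $W^u(P)$, for some saddle orbit $P$. If $p$ is periodic, this follows from Lemma 4 and the inclination lemma. If $\mu$ is not periodic, it is a standard consequence of Katok's closing lemma \cite{Katok,BCS}. Indeed, each local invariant manifold has measure zero. Almost every $p$ is therefore approached, on both sides of each axis, by recurrent points of its own Pesin block. These are approximated by periodic saddles with nearby local manifolds. The saddles are homoclinically related, so the inclination lemma lets us use a single orbit $P$.

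Continue this frame to small $\nu>0$, and suppose that $W$ meets $\partial K^+$. Then $W$ contains an escaping point. By (F2), the frame is not contained in $K^+$, so $W^u(P)$ contains an escaping point. By (F2) and (F3), the frame is not contained in $K^-$ either, so $W^s(P)$ contains a point that escapes backward.

By the inclination lemma, we can now replace the horizontal arcs by nearby arcs that escape forward, and the vertical arcs by nearby arcs that escape backward. The new frame is disjoint from $K$. Thus $W$ misses $Z_\nu$ whenever it meets $\partial K^+$. \hfill$\square$

\medskip
Theorem 2 follows. Suppose that $\kappa\ge\kappa_0>0$ along a sequence $\nu_k\to0$. Let $\mu$ be a weak limit of the measures given by Lemma 3. It is $f_0$-invariant, and $\chi(\mu)\ge\kappa_0$. Each open neighborhood given by Lemma 5 has $\mu$-measure zero, and so does their union. But this union has full measure for every ergodic measure with a positive exponent. Almost every ergodic component of $\mu$ therefore has exponent zero, a contradiction.

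One consequence is that, for these $\lambda$, the average of $R(n)$ over any interval $0<\nu<\nu_1$ does not decay exponentially. If it were $O(e^{-\alpha n})$, then $\sum_ne^{\alpha n/2}R(n)$ would converge for almost every $\nu$ in the interval, giving $\kappa\ge\alpha/2$ there. Another is that the rate $0.08$, measured at $\lambda=4$ and $\nu=0.001$ in Ref.~\cite{ML}, cannot be the limit of the asymptotic rate as $\nu\to0$.

To summarize, dissipation captures the orbits near an island but need not make the remaining scattering hyperbolic. In the model of Ref.~\cite{ML}, unit dimension and nonexponential decay are generic in open regions that reach down to zero dissipation. The averaged bound $n^{-2}$ shows that the effect is not confined to a parameter set of measure zero. Throughout the range with elliptic orbits, apart from countably many values, the asymptotic rate tends to zero with the dissipation. Our proofs do not give explicit values for $I$ and $\nu_0$, nor the speed at which $\kappa$ vanishes. They also leave open whether $\lambda=4$ lies in an interval of the kind found in Theorem 1, and whether the decay is exponential for Lebesgue-almost every dissipative parameter.

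\end{document}
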